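\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Dc}{\mathcal D}
\newcommand{\pa}{\bar\partial}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Splitting of Landau levels]{On the Splitting of Landau Levels
under Compactly Supported Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Rozenblum and
Tashchiyan on the Landau Hamiltonian with compactly supported magnetic
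and electric perturbations: the approximation of the spectral
subspaces, and the upper and lower estimates for the eigenvalues near
each Landau level. The upper estimate is obtained for all bounded
perturbations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the eigenvalues of the two-dimensional
Schr\"odinger and Pauli operators whose magnetic field equals a
constant $B>0$, and whose electric potential vanishes, outside a
compact set.

In the absence of perturbations the spectrum consists of equidistant,
infinitely degenerate eigenvalues, the Landau levels. A perturbation
turns each level into a cluster of eigenvalues, and one wants to know
how fast the cluster contracts to the level.

For a compactly supported electric potential of fixed sign the answer
was found by Raikov and Warzel \cite{RW} and by Melgaard and Rozenblum
\cite{MR}. The number of eigenvalues in a cluster at a distance greater
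than $\lambda$ from the level is asymptotic to
\begin{equation}\label{Xi}
 \Xi(\lambda)=\frac{|\ln\lambda|}{\ln|\ln\lambda|},\qquad\lambda\to0+.
\end{equation}
Filonov and Pushnitski \cite{FP} refined this in terms of logarithmic
capacity, and Pushnitski and Rozenblum \cite{PR} treated obstacles. In
these works the problem is reduced to a Toeplitz operator in an exact
eigenspace of the unperturbed Hamiltonian.

A magnetic perturbation with nonzero flux is harder, because its vector
potential is of long range. Iwatsuka \cite{Iw} showed that the essential
spectrum is preserved. The clusters at all levels were described by
Rozenblum and Tashchiyan \cite{RT}, who obtained three results. First,
applying the perturbed creation operator $q$ times to the zero modes of
the perturbed Pauli operator gives a close approximation to the spectral
subspace of the $q$-th cluster. Second, for $C^2$ perturbations the
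counting function on each side of the level is at most
$(1+o(1))\Xi(\lambda)$. Third, for smooth perturbations this bound is
attained if a certain effective potential is nonnegative and nontrivial.
(We use the numbering of the arXiv version of \cite{RT}, and correct two
misprints in its statements; see Remark~\ref{misprints}.) The first
result is proved there by expanding Riesz integrals in iterated
commutators of resolvents, with three technical lemmas to control the
terms. The second is deduced from the first by estimating the blocks of a
quadratic form on several subspaces of controlled codimension. The sequel
\cite{RT2} carries the same scheme over to power-like decay. We know of
no other proof of these results for the higher levels.

Our aim is to prove all three results by a much shorter argument. We keep
the approximate subspaces of \cite{RT} and replace both of the long
steps. The resolvent expansions are replaced by the classical computation
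of the norm of a lowered state of the harmonic oscillator, done modulo
compact operators. It shows that $q$ annihilation operators carry the
$q$-th cluster, up to a compact error, into the zero modes. The block
estimates are replaced by a single inequality, \eqref{key} below, which
is immediate from the spectral theorem. The lower estimate is the
variational argument of \cite{RT}, freed from the explicit commutator
formulas. The estimates for Toeplitz operators, which \cite{RT} takes
from \cite{RW,MR}, are proved directly from the maximum principle.

The operators are introduced in Section~\ref{s:op}. The approximate
subspaces are constructed in Section~\ref{s:sub} and compared with the
true ones in Section~\ref{s:proj}. Section~\ref{s:toep} contains two
inequalities for entire functions, and Section~\ref{s:eig} the eigenvalue
estimates.

The argument gives slightly more than \cite{RT}. The upper estimate holds
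for bounded measurable perturbations, and the positivity condition in the
lower estimate is needed only at $\lambda=0$.

\section{The perturbed operators}\label{s:op}

We write $z=x_1+ix_2$, $\partial=(\partial_1-i\partial_2)/2$,
$\pa=(\partial_1+i\partial_2)/2$. Norms and scalar products are those of
$L_2(\R^2)$. The letters $C,c$ stand for positive constants that may
change from line to line; they never depend on the parameters $n,\lambda$
used below.

Throughout, $b$ and $V$ are real, bounded, compactly supported functions.
Set
\[
 \psi_b=\frac1{2\pi}\ln|\cdot|*b,\qquad
 \Psi_b=\frac B4|z|^2+\psi_b,\qquad
 A_b=(-\partial_2\Psi_b,\partial_1\Psi_b).
\]
Then $A_b$ is a continuous, divergence-free vector potential of the field
$B+b$. The components of the Pauli operator are
\[
 P_\pm(b)=-(\nabla-iA_b)^2\pm(B+b).
\]
They are essentially self-adjoint on $C_0^\infty$; by \cite{LS} this holds
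for every magnetic Schr\"odinger operator with $A\in L_{4,\rm loc}$,
$\operatorname{div}A\in L_{2,\rm loc}$ and a bounded electric potential.
We study
\[
 H=P_-(b)+V
\]
near the Landau levels $\Lambda_q=2qB$, $q=0,1,\dots$. The Schr\"odinger
operator and $P_+(b)+V$ are obtained from $H$ by adding $b+B$ and $2b+2B$,
so they are covered after a change of $V$ and a shift.

A differential operator is called \emph{localized} if its coefficients
are bounded and compactly supported. As in \cite{RT}, we first smooth the
field. If $b\in C_0^\infty$, let $\beta=b$. Otherwise let $\beta=\omega*b$,
where $\omega\in C_0^\infty$ is real and radial with integral $1$. By the
mean value property $\psi_\beta=\psi_b$ outside a compact set, so
$\alpha=A_b-A_\beta$ has compact support. With $P=P_-(\beta)$ we have
\[
 H=P+M,\qquad M=2i\alpha\cdot(\nabla-iA_\beta)+|\alpha|^2+\beta-b+V,
\]
and $M$ is a localized operator of order at most one.

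By interior elliptic regularity, the graph norm of $P^k$ controls the
Sobolev norm of order $2k$ on each disk. Rellich's theorem therefore has
two consequences. First, $M$ and $\beta$ are compact relative to $P$. In
particular, $\Dom H=\Dom P$ and the resolvents of $H$ and $P$ differ by a
compact operator. Second,
\begin{equation}\label{rellich}
 LF\ \text{ is compact}
\end{equation}
whenever $L$ is localized, of any order, and $F$ is the spectral
projection of $P$ for a bounded set.

Write $\Psi=\Psi_\beta$. Since $\psi_\beta$ grows at most logarithmically,
there is $\kappa>0$ such that
\begin{equation}\label{Psi}
 \kappa(1+|z|^2)-C\le\Psi(z)\le C(1+|z|^2).
\end{equation}
The annihilation operator $Q$ is the closure of $-2ie^{-\Psi}\pa e^{\Psi}$
from $C_0^\infty$. Its adjoint, the creation operator $Q^*$, acts as
$-2ie^{\Psi}\partial e^{-\Psi}$. We have
\begin{equation}\label{ccr}
 Q^*Q=P,\qquad QQ^*=P+2B+2\beta .
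\end{equation}
On $C_0^\infty$ this is a direct calculation, and essential
self-adjointness turns it into an equality of self-adjoint operators.
Hence, as in \cite{AC}, the space of zero modes is
\[
 \Hc_0=\Ker P=\Ker Q=\{v=e^{-\Psi}f\in L_2:\ f\text{ is entire}\}.
\]
By \eqref{Psi}, every polynomial $f$ is admissible. Let $P_0$ be the
orthogonal projection onto $\Hc_0$. For completeness we recall Iwatsuka's
theorem together with its proof.

\begin{theorem}[\cite{Iw}]\label{iwatsuka}
The essential spectrum of $P$, and hence of $H$, is
$\{\Lambda_0,\Lambda_1,\dots\}$. Moreover,
\begin{equation}\label{gap}
 \|(1-P_0)u\|\le C\|Qu\|,\qquad u\in\Dom Q.
\end{equation}
\end{theorem}

\begin{proof}
Let $S\subset[0,\infty)$ be the essential spectrum of $P$. By \eqref{ccr}
and Weyl's theorem, that of $QQ^*$ is $S+2B$. The operators $Q^*Q$ and
$QQ^*$ are unitarily equivalent on the orthogonal complements of their
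kernels, so $S\setminus\{0\}=S+2B$. Thus any point of $S$ can be lowered
within $S$, in steps of $2B$, until it reaches $0$. Also $0\in S$, since
$\dim\Hc_0=\infty$. This determines $S$. Finally, the spectrum of $QQ^*$
in $(0,B]$ is a finite set. The same is then true of $P$, which gives
\eqref{gap}.
\end{proof}

\section{The approximating subspaces}\label{s:sub}

For differential operators with smooth coefficients, write $X\equiv Y$ if
$X-Y$ is localized. This relation is preserved under sums and products.
By \eqref{ccr}, $QQ^*\equiv Q^*Q+2B$, so the usual oscillator identities
\cite{Fo} hold with $\equiv$ in place of equality. Namely,
$PQ^*\equiv Q^*(P+2B)$ and $PQ\equiv Q(P-2B)$, whence
\begin{equation}\label{ladder}
 PQ^{*k}\equiv Q^{*k}(P+\Lambda_k),\qquad PQ^k\equiv Q^k(P-\Lambda_k).
\end{equation}
Since $Q^{k+1}Q^{*(k+1)}\equiv Q^k(P+2B)Q^{*k}$ and
$Q^{*(k+1)}Q^{k+1}=Q^{*k}PQ^k$, induction gives
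\begin{equation}\label{norms}
 Q^kQ^{*k}\equiv\prod_{j=1}^{k}(P+\Lambda_j),\qquad
 Q^{*k}Q^k\equiv\prod_{j=0}^{k-1}(P-\Lambda_j).
\end{equation}
The form of the localized remainders will play no role.

All questions of domains are settled by working in
\[
 \Dc=\bigcap_k\Dom P^k=\{u\in C^\infty:\ P^ku\in L_2\text{ for all }k\ge0\}.
\]
This space lies in $\Dom Q\cap\Dom Q^*$ and contains the range of every
spectral projection of $P$ for a bounded set. If $u\in\Dc$, then
$P^kQu-Q(P-2B)^ku\in C_0^\infty$ for all $k$, so $Qu\in\Dc$. In the same
way $Q^*u\in\Dc$. By the closed graph theorem,
\begin{equation}\label{closedgraph}
 XK\ \text{ is bounded}
\end{equation}
whenever $K$ is a bounded operator with range in $\Dc$ and $X$ is a
product of copies of $Q$ and $Q^*$.

From now on $q$ is fixed, and we put
\[
 T=H-\Lambda_q,\qquad C_q=q!\,(2B)^q,\qquad G=Q^{*q}P_0 .
\]
The operator $G$ is bounded by \eqref{closedgraph}. Its range
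$\Gc_q=Q^{*q}\Hc_0\subset\Dc$ is the approximate spectral subspace
introduced in \cite{RT}. We write $X\sim Y$ if $X-Y$ is compact.

\begin{proposition}\label{G}
\begin{enumerate}
\item There are localized operators $L_0,L$ such that
$(P-\Lambda_q)G=L_0P_0$ and $TG=LP_0$.
\item The subspace $\Gc_q$ is closed, and the orthogonal projection $\Pi$
onto it satisfies $GG^*\sim C_q\Pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{ladder}, $L_0=(P-\Lambda_q)Q^{*q}-Q^{*q}P$ is localized. As
$PP_0=0$, part (1) holds with $L=L_0+MQ^{*q}$.

By \eqref{norms} and \eqref{rellich},
$G^*G=P_0Q^qQ^{*q}P_0\sim C_qP_0$. So $G$ is bounded below on a closed
subspace of finite codimension in $\Hc_0$, and its range is closed. In
the polar decomposition $G=U|G|$ we have $UP_0=U$ and $UU^*=\Pi$. Hence
$GG^*=U(G^*G)U^*\sim C_q\Pi$.
\end{proof}

\section{Closeness of the projections}\label{s:proj}

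Let $J$ be a bounded open interval containing $\Lambda_q$, whose closure
contains no other Landau level. Let $E$ be the spectral projection of $H$
for $J$. The next statement is the main step of the paper.

\begin{proposition}\label{main}
$GG^*\sim C_qE$.
\end{proposition}

\begin{proof}
Let $F$ be the spectral projection of $P$ for $J$. Take
$\varphi\in C_0^\infty(J)$ equal to $1$ near $\Lambda_q$. By
Theorem~\ref{iwatsuka}, $E-\varphi(H)$ and $F-\varphi(P)$ have finite
rank. Since the resolvent difference is compact,
$\varphi(H)\sim\varphi(P)$. Thus $E\sim F$, and we may work with $F$.

By Theorem~\ref{iwatsuka} again, $PF\sim\Lambda_qF$. Therefore
\eqref{norms} and \eqref{rellich} give
\[
 (Q^kF)^*(Q^kF)\sim\prod_{j=0}^{k-1}(\Lambda_q-\Lambda_j)\,F .
\]
The product equals $C_q$ for $k=q$, and it vanishes for $k=q+1$. So
$Q^{q+1}F$ is compact, and by \eqref{gap} so is $(1-P_0)Q^qF$. This means
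that $G^*F=P_0Q^qF\sim Q^qF$, and the case $k=q$ yields
\[
 FGG^*F\sim C_qF .
\]
Finally, $\|(1-F)Gu\|\le C\|(P-\Lambda_q)Gu\|=C\|L_0P_0u\|$ by the
spectral theorem. Hence $G\sim FG$ by \eqref{rellich}, and
$GG^*\sim FGG^*F\sim C_qF$.
\end{proof}

We can now prove Theorem~4.1 and Proposition~4.6 of \cite{RT}.

\begin{theorem}\label{close}
The operator $E-\Pi$ is compact. If $b,V\in C_0^\infty$, then for any
products $X,Y$ of copies of $Q$ and $Q^*$ the operator $X(E-\Pi)Y$,
defined on $\Dc$, extends to a compact operator.
\end{theorem}

\begin{proof}
The difference $D=E-\Pi$ is compact by Propositions~\ref{G} and
\ref{main}. Let $b,V$ be smooth. Then $\Ran E\subset C^\infty$ and
$H^k\equiv P^k$, so $\Ran E\subset\Dc$. Thus \eqref{closedgraph} applies
to $E$, $\Pi$ and $D$. Denoting formal adjoints by a dagger, we get
\[
 \|XDu\|^2=(X^\dagger XDu,Du)\le C\|u\|\,\|Du\|,
\]
so $XD$ is compact, and likewise $Y^\dagger D$. Since $D=ED+D\Pi$, on
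$\Dc$ we have
\[
 XDY=(XE)(Y^\dagger D)^*+(XD)(Y^\dagger\Pi)^*.
\]
Each term is the product of a bounded and a compact operator.
\end{proof}

\section{Estimates for Toeplitz-type forms}\label{s:toep}

We need two bounds for the size of a zero mode on a bounded set. Testing
on functions with many zeros and on polynomials is the method of Filonov
and Pushnitski \cite{FP}, who credit it to Parfenov. We do not need their
sharp constants, and this makes the proofs very short. In both lemmas
$n\ge1$ and $v=e^{-\Psi}f\in\Hc_0$.

\begin{lemma}\label{small}
Let $L$ be localized. If $f$ has a zero of order at least $n$ at the
origin, then $\|Lv\|^2\le(C/n)^n\|v\|^2$.
\end{lemma}

\begin{proof}
Put $m(r)=\max_{|z|\le r}|f(z)|$, and fix $\rho$ so that the coefficients
of $L$ are supported in $|z|\le\rho-1$. Cauchy's inequalities give
$\|Lv\|\le Cm(\rho)$. The mean value inequality on unit disks and
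\eqref{Psi} give $m(r)^2\le Ce^{Cr^2}\|v\|^2$. By the Schwarz lemma in the
disk of radius $\rho\sqrt n$,
\[
 m(\rho)^2\le n^{-n}\,m(\rho\sqrt n)^2\le Cn^{-n}e^{C\rho^2n}\|v\|^2.
 \qedhere
\]
\end{proof}

\begin{lemma}\label{large}
Let $\Omega$ be a nonempty open set. If $f$ is a polynomial of degree less
than $n$, then $\int_\Omega|v|^2dx\ge(c/n)^n\|v\|^2$.
\end{lemma}

\begin{proof}
Fix a disk $|z-z_0|\le2r$ in $\Omega$, and let
$m=\max_{|z-z_0|\le r}|f|$. By the mean value inequality,
$m^2\le C\int_\Omega|v|^2dx$. Put $y=1+|z|^2$. The maximum principle for
$f(z)(z-z_0)^{-n}$ in $|z-z_0|\ge r$ shows that, for all $z$,
\[
 |f(z)|^2\le m^2\max(1,|z-z_0|/r)^{2n}\le m^2C^ny^n
 \le m^2C^n\,n!\,\kappa^{-n}e^{\kappa y}.
\]
Multiplying by $e^{-2\Psi}\le Ce^{-2\kappa y}$ and integrating, we obtain
$\|v\|^2\le(Cn)^nm^2$.
\end{proof}

\section{Eigenvalues in the clusters}\label{s:eig}

For $0<\lambda<B$, let $\mathcal E_\pm(\lambda)$ be the spectral subspace
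of $T=H-\Lambda_q$ for the interval $\{t:\lambda<\pm t<B\}$. Its dimension
$N_\pm(\lambda)$ is finite by Theorem~\ref{iwatsuka}. Thus $N_+$ and $N_-$
count the eigenvalues of $H$ above and below $\Lambda_q$. The function
$\Xi$ is defined in \eqref{Xi}.

\subsection{The estimate from above}

The following theorem contains Theorem~6.2 of \cite{RT}, where $b$ and $V$
belong to $C_0^2$.

\begin{theorem}\label{upper}
Let $b,V$ be bounded and compactly supported. There are constants $C,d$
such that $N_\pm(\lambda)\le n+d$ whenever $n\ge1$ and
$\lambda\ge(C/n)^n$. Consequently,
\[
 \limsup_{\lambda\to0+}N_\pm(\lambda)\,\Xi(\lambda)^{-1}\le1 .
\]
\end{theorem}

\begin{proof}
Take $J=(\Lambda_q-B,\Lambda_q+B)$. Since $|t|\le t^2/B$ for $|t|\ge B$,
the spectral theorem gives
\begin{equation}\label{key}
 |(TE\phi,E\phi)-(T\phi,\phi)|\le B^{-1}\|T\phi\|^2,\qquad\phi\in\Dom H .
\end{equation}

By Proposition~\ref{main}, $(EG)(EG)^*$ acts in $\Ran E$ as $C_q$ plus a
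compact operator. Hence the range of $EG$ is closed and has a finite
codimension $d$ in $\Ran E$. By the open mapping theorem, each $u$ in this
range can be written as
\[
 u=EGv,\qquad v=e^{-\Psi}f\in\Hc_0,\qquad\|v\|\le C\|u\|,
\]
with $v$ depending linearly on $u$.

Suppose that $N_\pm(\lambda)>n+d$. Imposing $d+n$ linear conditions, we
find a nonzero $u\in\mathcal E_\pm(\lambda)$ which lies in the range of
$EG$ and whose function $f$ vanishes to order at least $n$ at the origin.
Apply \eqref{key} to $\phi=Gv$. By Proposition~\ref{G}, $T\phi=Lv$. If
$\chi$ is the indicator function of a disk containing the supports of the
coefficients of $L$, then
\begin{align*}
 \lambda\|u\|^2<|(Tu,u)|
 &\le\|Lv\|\,\|\chi Q^{*q}v\|+B^{-1}\|Lv\|^2\\
 &\le(C/n)^n\|u\|^2.
\end{align*}
The last step is Lemma~\ref{small} for the localized operators $L$ and
$\chi Q^{*q}$. Thus $\lambda<(C/n)^n$, which proves the first assertion.

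For the second, take $n=\lceil(1+\varepsilon)\Xi(\lambda)\rceil$ with
$\varepsilon>0$. Then $n\ln(n/C)=(1+\varepsilon+o(1))|\ln\lambda|$, so
$\lambda\ge(C/n)^n$ for small $\lambda$.
\end{proof}

\subsection{The estimate from below}

On the zero modes we consider the quadratic forms
\[
 w_\pm[v]=\pm B\,(TGv,Gv)-\|TGv\|^2 .
\]
One of the two signs is fixed in what follows.

\begin{theorem}\label{lower}
Suppose that for some nonempty open set $\Omega$ and some $c_0>0$,
\begin{equation}\label{pos}
 w_\pm[v]\ge c_0\int_\Omega|v|^2dx,\qquad v\in\Hc_0 .
\end{equation}
Then there is $c>0$ such that $N_\pm(\lambda)\ge n$ whenever $n\ge1$ and
$\lambda\le(c/n)^n$. Consequently,
\begin{equation}\label{asymp}
 \lim_{\lambda\to0+}N_\pm(\lambda)\,\Xi(\lambda)^{-1}=1 .
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $N_\pm(\lambda)<n$. Then there is a nonzero polynomial $f$ of
degree less than $n$ such that, for $v=e^{-\Psi}f$, the function $Gv$ is
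orthogonal to $\mathcal E_\pm(\lambda)$. Outside the interval
$\lambda<\pm t<B$ we have $\pm Bt-t^2\le B\lambda$. Therefore
Lemma~\ref{large}, \eqref{pos} and the spectral theorem give
\[
 c_0(c/n)^n\|v\|^2\le w_\pm[v]\le B\lambda\|Gv\|^2
 \le B\lambda\|G\|^2\|v\|^2 .
\]
So $\lambda>(c/n)^n$ with a smaller $c$, which proves the first assertion.
Taking $n=\lfloor(1-\varepsilon)\Xi(\lambda)\rfloor$, we see that the lower
limit in \eqref{asymp} is at least $1$. Theorem~\ref{upper} completes the
proof.
\end{proof}

\subsection{The effective potential}

Let $b,V\in C_0^\infty$. Then $L$ has smooth coefficients, and
$w_\pm[v]=(R_\pm v,v)$ with the localized operator
$R_\pm=\pm BQ^qL-L^\dagger L$. The principal parts of $Q^*$ and $Q$ are
$-2i\partial$ and $-2i\pa$. By induction on the order, $R_\pm$ is therefore
a finite sum $\sum Q^{*j}r_{jk}Q^k$ with $r_{jk}\in C_0^\infty$. Since
$Qv=0$, only $r_{00}$ contributes to the form. As the form is real,
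\[
 w_\pm[v]=\int W_\pm|v|^2dx,\qquad
 W_\pm=\operatorname{Re}r_{00}\in C_0^\infty .
\]

\begin{corollary}\label{cor}
If $b,V\in C_0^\infty$ and $W_\pm$ is nonnegative and not identically zero,
then \eqref{asymp} holds.
\end{corollary}

For example, if $q=0$, then $TGv=Vv$ and $W_\pm=\pm BV-V^2$. If $q=1$ and
$V=0$, then $TGv=Q^*(2bv)$, and \eqref{ccr} gives
\[
 W_\pm=4b(B+b)(\pm B-2b)-4|\nabla b|^2 .
\]
In particular, the corollary applies to $W_+$ when $b=\varepsilon g^2$,
with $g\in C_0^\infty$ real and nonzero and $\varepsilon>0$ small.

It remains to check that Theorem~\ref{lower} contains Theorem~6.3 of
\cite{RT}. The effective potential used there depends on $\lambda$; call it
$W_{\pm,\lambda}$. It is obtained in the proof of that theorem as the
function for which
\begin{equation}\label{RTW}
 \tau^2\|Gv\|^2-\|(H-\mu_\pm)Gv\|^2
 =(W_{\pm,\lambda}v,v)-\lambda BC_q\|v\|^2,\qquad v\in\Hc_0,
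\end{equation}
where $\mu_\pm=\Lambda_q\pm(B+\lambda)/2$ and $\tau=(B-\lambda)/2$. The
hypothesis in \cite{RT} is that, for all small $\lambda$, this function is
nonnegative and is at least $c_0>0$ on a fixed open set $\Omega$. As
$\lambda\to0$, the left-hand side of \eqref{RTW} tends to $w_\pm[v]$. So the
hypothesis implies \eqref{pos}, and hence the asymptotics \eqref{asymp}.

\begin{remark}\label{misprints}
Two formulas in the arXiv version of \cite{RT} have to be corrected.

First, $\Xi$ is printed there with an additional factor $\frac12$. With
that factor the upper estimate is false, as Corollary~\ref{cor} shows for
$q=0$, $0\le V\le B$, $V\not\equiv0$. The normalization \eqref{Xi} is the
one in \cite{RW}.

Second, the expanded expression for $W_{\pm,\lambda}$, printed before
Theorem~6.3 there, contains sign errors. For $q=0$, $b=0$ it reduces to
$V^2-2\mu_\pm V$, whereas \eqref{RTW} gives $2\mu_\pm V-V^2$. We have taken
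the potential to be defined by \eqref{RTW}, which is the property used in
the proof in \cite{RT}.
\end{remark}

\end{document}
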